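\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
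\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bs}{\backslash}
\newcommand{\symt}{\operatorname{Sym}^2}
\newcommand{\symtp}{\operatorname{Sym}^2_+}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\divv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Laplace eigenspaces on nilmanifolds and solvmanifolds]
{Generic irreducibility of Laplace eigenspaces on nilmanifolds and exponential solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in an exponential solvable Lie group~$G$, for instance in a simply
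connected nilpotent group. The operators on $L^2(\Gamma\bs G)$ which commute with right translations
preserve the Laplace eigenspaces of every left invariant metric. We prove that for a generic left
invariant metric they act irreducibly on each real eigenspace. This answers, for these spaces,
the analogue of a question of Guillemin on compact Lie groups. On a compact nilmanifold, the generic
eigenspaces are even irreducible under the Hecke operators. We also obtain a generic converse to the
theorem of DeTurck and Gordon: two given lattices in~$G$ yield isospectral quotients for a generic left
invariant metric only if they are representation equivalent.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
On a closed connected manifold of dimension at least two, the Laplace operator~$\Delta_g$ of a generic
metric~$g$ has only simple eigenvalues, by a theorem of K.~Uhlenbeck~\cite{U}. Within a class of metrics
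with symmetry some multiplicities are forced, and one would like to know whether a generic member of the
class has any others. V.~Guillemin asked this for left invariant metrics on compact Lie groups
(see~\cite{S}); for general actions of compact groups it is Problem~42 in Yau's list~\cite{Y}.

D.~Schueth~\cite{S} translated Guillemin's question into conditions on the operators by which $\Delta_g$
acts in the irreducible representations. She verified them for products of copies of $SU(2)$ and a torus,
and for their quotients by discrete central subgroups. Positive answers are also known for free torus
actions~\cite{CJLS} and for finite groups (\cite{Z}, and in full generality~\cite{MS}), while the answer
is negative on irreducible compact symmetric spaces of higher rank~\cite{PR}. In all of these results the
symmetry comes from a compact group, whose irreducible representations are finite dimensional.

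The question is just as natural for a compact quotient $\Gamma\bs G$ of a noncompact Lie group, with the
metric induced by a left invariant metric on~$G$. Such a manifold may have few isometries. Nevertheless,
every eigenspace is invariant under the algebra~$\cA$ of all bounded operators on $L^2(\Gamma\bs G,\R)$
which commute with right translations. If $G$ is compact and $\Gamma$ is trivial, then $\cA$ is generated
by the left translations. So Guillemin's question becomes: \emph{Is each real eigenspace of a generic left
invariant metric irreducible under~$\cA$?}

We prove that the answer is yes for every lattice in every exponential solvable Lie group
(Theorem~\ref{thm:main}). This covers all compact nilmanifolds and all compact quotients of completely
solvable groups. In concrete terms, for a generic metric each nonzero eigenvalue belongs to a single pair
$\{\pi,\bar\pi\}$ of irreducible constituents of $L^2(\Gamma\bs G,\C)$, and its multiplicity is exactly
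twice the multiplicity of~$\pi$. For nilpotent groups the underlying statement
(Theorem~\ref{thm:rep}) holds for all irreducible unitary representations.

There are two applications. On a nilmanifold the generic eigenspaces are irreducible under the Hecke
operators (Corollary~\ref{cor:hecke}), so that rational correspondences take over the role which
isometries play on a compact group. Secondly, lattices with equivalent representations on
$L^2(\Gamma\bs G)$ have isospectral quotients for every left invariant metric~\cite{DG}. The converse
fails for particular metrics~\cite{Go}; we show that it holds for generic ones
(Corollary~\ref{cor:converse}). For finite groups of isometries, a generic converse of this kind is due to
Pesce~\cite{Pe2}.

On Heisenberg manifolds, and more generally on two-step nilmanifolds, the spectrum can be computed by
means of harmonic oscillators~\cite{GW,Pe1}. In higher step, $\Delta_g$ acts in an irreducible
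representation as an anharmonic operator in several variables, and no formula is available. There is also
no characteristic polynomial whose discriminant one could study, and the metric provides only finitely
many parameters for splitting infinitely many eigenvalues. We therefore follow analytic eigenvalue branches
along a degenerating path of metrics, a strategy which we take from Hillairet and Judge~\cite{HJ}. The
difficulty is that a branch might cross infinitely many others and escape from the limit problem. We rule
this out by combining the integrated Hellmann--Feynman formula, used as in~\cite{HJ}, with virial and
localization identities; together they give Riccati inequalities for the branch. The degenerations are
adapted to the Kirillov--Mackey induction, so that the limit problem is governed by a group of smaller
dimension.

\medskip
The paper is organized as follows.

Section~\ref{sec:prelims} collects facts on Laplace operators in unitary representations and on the orbit
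method.

Section~\ref{sec:real} contains the criterion for irreducibility, modelled on the one in~\cite{S}, and
reduces generic statements to the existence of suitable single metrics.

In Section~\ref{sec:degen} we analyze two degenerations for induced representations.

In Section~\ref{sec:groups} we prove the main result by induction on the dimension, and derive the
corollaries.

\section{Preliminaries}
\label{sec:prelims}

\begin{notation}\
\begin{itemize}
\item[(i)]
Let $G$ be a connected Lie group with Lie algebra~$\g$. We identify the left invariant metric with
orthonormal basis $\{Y_1,\ldots,Y_n\}$ with the element $s=\sum Y_j^2$ of $\symt(\g)$. These elements
form an open convex cone $\symtp(\g)$. A property holds for \emph{generic}~$s$ if it holds outside a
meagre subset of Lebesgue measure zero. Elements of $\symt(\g)$ are also regarded as quadratic forms
on~$\g^*$.
\item[(ii)]
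For a unitary representation~$\pi$ of~$G$ on a complex Hilbert space~$\HH_\pi$, let $\HH^\infty_\pi$ and
$\HH^1_\pi$ be the spaces of smooth and of once differentiable vectors, the latter with the graph norm.
We write $\pi$ also for the derived representation, and define $D_\pi(s)$ on~$\HH_\pi^\infty$, linearly in
$s\in\symt(\g)$, by $D_\pi(Y^2):=-\pi(Y)^2$.
\item[(iii)]
We say that $\pi$ \emph{has compact resolvent} if the inclusion $\HH^1_\pi\subset\HH_\pi$ is compact.
\end{itemize}
\end{notation}

\begin{remark}
\label{rem:kato}
(i)
For $s\in\symtp(\g)$ the operator $D_\pi(s)$ is essentially self-adjoint. Its closure, denoted by the same
symbol, has form domain~$\HH^1_\pi$, and its eigenvectors are smooth~\cite{N}. Every dense $G$-invariant
subspace of $\HH^\infty_\pi$ is a core~\cite{Po}. The operators $D_\pi(s)$ and $D_{\bar\pi}(s)$ have the
same eigenvalues and multiplicities. If $\pi$ is trivial on an ideal~$\fk$, then $D_\pi(s)$ depends only on
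the image of~$s$ under the surjection $\symtp(\g)\to\symtp(\g/\fk)$.

(ii)
Let $\pi$ have compact resolvent, and let $s(t)$ be a real analytic path in $\symtp(\g)$, defined on an
interval. By \cite[Ch.~VII, Theorem~3.9 and Remark~4.22]{K} there is an orthonormal basis of eigenvectors
$u_j(t)$ of $D_\pi(s(t))$ which, together with the eigenvalues $\lambda_j(t)$, depend analytically on~$t$
on the whole interval. We call the $\lambda_j$ the \emph{branches}. They satisfy the Hellmann--Feynman
formula
\[
\lambda_j'(t)=\la D_\pi(s'(t))u_j(t),u_j(t)\ra .
\]
If no two branches coincide identically, then all eigenvalues are simple for all but countably many~$t$.
\end{remark}

\begin{remark}[see~\cite{B,FL}]
\label{rem:orbit}
A simply connected solvable Lie group~$G$ is \emph{exponential} if no $\ad X$ has a nonzero purely
imaginary eigenvalue; equivalently, $\exp:\g\to G$ is a diffeomorphism. Connected subgroups are then
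closed and exponential, and quotients by connected normal subgroups are exponential. Each irreducible
subquotient of the adjoint representation is isomorphic to $\R$ or~$\C$, with $G$ acting by a character
$e^{(1+ic)\alpha}$, where $\alpha:G\to\R$ is a homomorphism and $c\in\R$.

The orbit method attaches to each $\xi\in\g^*$ an irreducible unitary representation~$\pi_\xi$. This gives
a bijection between coadjoint orbits and equivalence classes of such representations, with the following
properties.
\begin{itemize}
\item[(i)]
$\bar\pi_\xi\cong\pi_{-\xi}$. Since no $\Ad_x$ has the eigenvalue~$-1$, only the trivial representation is
equivalent to its conjugate.
\item[(ii)]
If $\xi$ vanishes on an ideal~$\fk$, then $\pi_\xi$ is the pullback of the representation of $G/\exp\fk$
attached to~$\xi$.
\item[(iii)]
Let $\fa$ be an abelian ideal and $G_0$ the stabilizer of $\chi:=\xi|_\fa$; it is connected. Then
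$\pi_\xi\cong\Ind_{G_0}^G\sigma$, where $\sigma$ is attached to $\xi|_{\g_0}$, and $\sigma(Y)=i\chi(Y)$ for
$Y\in\fa$.
\item[(iv)]
For a connected normal subgroup~$N$, the spectral measure of $\pi_\xi|_N$ is concentrated on the
representations attached to the $G$-conjugates of~$\xi|_\fn$.
\end{itemize}
\end{remark}

\section{Irreducibility conditions for real eigenspaces}
\label{sec:real}

Let $\Gamma$ be a lattice in an exponential group~$G$. Then $\Gamma\bs G$ is compact and $G$ is
unimodular~\cite{Ra}. The right regular representation and the Laplacian of the metric $g=s\in\symtp(\g)$
decompose as
\begin{equation}
\label{eq:decomp}
L^2(\Gamma\bs G,\C)=\bigoplus_{\pi\in\Irr(\Gamma)}\HH_\pi\otimes\MM_\pi,\qquad
\Delta_g=\bigoplus_{\pi\in\Irr(\Gamma)}D_\pi(s)\otimes\Id .
\end{equation}
Here $\Irr(\Gamma)$ is a countable set of inequivalent irreducible representations with compact resolvent,
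and the multiplicities $m_\Gamma(\pi):=\dim\MM_\pi$ are finite. Complex conjugation exchanges the summands
of $\pi$ and~$\bar\pi$.

\begin{definition}
Let $\cA$ be the algebra of bounded operators on $L^2(\Gamma\bs G,\R)$ which commute with all right
translations. We say that $\Delta_g$ \emph{has irreducible real eigenspaces} if $\cA$ acts irreducibly on
each eigenspace of~$\Delta_g$ in $L^2(\Gamma\bs G,\R)$.
\end{definition}

\begin{lemma}
\label{lem:real}
$\Delta_g$ has irreducible real eigenspaces if and only if both of the following hold:
\begin{itemize}
\item[(a)]
For each $\pi\in\Irr(\Gamma)$, the eigenvalues of $D_\pi(s)$ are simple.
\item[(b)]
For $\pi,\pi'\in\Irr(\Gamma)$ with $\pi'\not\cong\pi,\bar\pi$, the operators $D_\pi(s)$ and $D_{\pi'}(s)$
have no common eigenvalue.
\end{itemize}
In this case, every nonzero eigenvalue of $D_\pi(s)$ has multiplicity $2m_\Gamma(\pi)$ as an eigenvalue
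of~$\Delta_g$.
\end{lemma}

\begin{proof}
By Schur's lemma, $\cA\otimes\C$ consists of the bounded families in $\prod_\pi\End(\MM_\pi)$. So the
$\MM_\pi$ are pairwise nonisomorphic simple modules. The complexification of the real eigenspace
for~$\lambda$ is $\bigoplus_\pi\ker(D_\pi(s)-\lambda)\otimes\MM_\pi$, and real submodules correspond to
complex submodules which are invariant under conjugation. The eigenvalue~$0$ belongs to the constant
functions only. For $\lambda\ne0$ only nontrivial~$\pi$ occur, and these satisfy $\pi\not\cong\bar\pi$ by
Remark~\ref{rem:orbit}(i). The real eigenspace is therefore irreducible precisely if its complexification
is isomorphic to $\MM_\pi\oplus\MM_{\bar\pi}$ for some~$\pi$.
\end{proof}

\begin{definition}
A unitary representation~$\Pi$ of a connected Lie group has \emph{property~(S)} if it has compact resolvent
and there is some $s\in\symtp(\g)$ for which all eigenvalues of $D_\Pi(s)$ are simple.
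\end{definition}

\begin{lemma}
\label{lem:generic}
If $\Pi$ has property~{\rm(S)}, then all eigenvalues of $D_\Pi(s)$ are simple for generic~$s$.
\end{lemma}

\begin{proof}
Let the eigenvalues be simple at~$s_*$. By the min-max principle, the set~$B_j$ on which the $j$-th and the
$(j+1)$-st eigenvalue agree is closed in $\symtp(\g)$. By Remark~\ref{rem:kato}(ii), it meets each line
through~$s_*$ in a countable set. So $B_j$ has measure zero and, being closed, is nowhere dense.
\end{proof}

Since $\Irr(\Gamma)$ is countable, the two lemmas give:

\begin{proposition}
\label{prop:crit}
Assume that $\pi$ and $\pi\oplus\pi'$ have property~{\rm(S)} for all $\pi,\pi'\in\Irr(\Gamma)$ with
$\pi'\not\cong\pi,\bar\pi$. Then $\Delta_g$ has irreducible real eigenspaces for generic~$g$.
\end{proposition}

\section{Two degenerations}
\label{sec:degen}

\begin{notrems}
\label{not:ind}
(i)
Let $G$ be exponential, $\fa$ an abelian ideal, and $G_0\ne G$ the stabilizer of some $\chi\in\fa^*$. Let
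$\sigma$ be a unitary representation of~$G_0$, not necessarily irreducible, which has compact resolvent
and satisfies $\sigma(Y)=i\chi(Y)$ for $Y\in\fa$. Put $\pi:=\Ind_{G_0}^G\sigma$. We fix a basis
$X_1,\ldots,X_k$ of a complement of~$\g_0$ and a positive semidefinite $b\in\symt(\fa)$, and assume:
\begin{itemize}
\item[(A1)]
The orbit $G\cdot\chi$ has coordinates $y\in\R^k$, with $y=0$ at~$\chi$, in which $G$ acts by affine maps
and $\exp(tX_j)$ acts as the translation by $-te_j$.
\item[(A2)]
The restriction $U(y)$ of~$b$ to this orbit is convex, and $\tilde U:=U-U(0)$ satisfies
$\tilde U(y)\ge c|y|^2$ for some $c>0$.
\end{itemize}

(ii)
Using the section $y\mapsto\exp(-\sum y_jX_j)$, we realize $\pi$ on $L^2(\R^k,\HH_\sigma)$. On smooth
vectors,
\[
\pi(E)=v_E+\tfrac12\divv v_E+\sigma(c_E(y))\qquad(E\in\g),
\]
where $v_E$ is an affine vector field and $c_E:\R^k\to\g_0$ is smooth. The map $E\mapsto v_E$ is a Lie
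algebra homomorphism, and $E\mapsto(v_E(y),c_E(y))$ is a linear isomorphism onto $\R^k\times\g_0$ for
each~$y$. We have $v_{X_j}=\partial_j$. For $W\in\g_0$ the field $v_W$ is linear and $c_W(0)=W$; we write
$d(W):=v_W+\frac12\divv v_W$.

The operator $D_\pi(b)$ is multiplication by~$U$. By~(A2), smooth vectors therefore remain square
integrable when multiplied by any polynomial in~$y$. Since $[\pi(E),y_i]=v_Ey_i$ is affine, multiplication
by~$y_i$ preserves~$\HH_\pi^\infty$.

(iii)
Let $q$ be the quadratic Taylor term of~$U$ at~$0$, and let $H:=-\sum\partial_j^2+q$ be the corresponding
harmonic oscillator on $L^2(\R^k)$. Its eigenvalues are simple if its $k$ frequencies are linearly
independent over~$\Q$. This can be arranged by choosing the $X_j$ such that $q$ is diagonal and then
rescaling them. For $s_0=\sum W_j^2\in\symtp(\g_0)$ and $\delta>0$ put
\[
s_\delta:=\delta^2\sum X_j^2+\delta^{-2}b+s_0\in\symtp(\g),\qquad
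L(s_0):=H-\sum\bigl(d(W_j)+\sigma(W_j)\bigr)^2 .
\]
The operators $d(W)+\sigma(W)$, $\partial_j$, $iy_j$ and~$i$ generate a unitary representation on
$L^2(\R^k,\HH_\sigma)$ of the semidirect product of~$G_0$ with a Heisenberg group, and $L(s_0)+1$ is one of
its Laplacians. So Remark~\ref{rem:kato} applies to~$L(s_0)$. In particular,
$C_c^\infty(\R^k)\otimes\HH^\infty_\sigma$ is a core.
\end{notrems}

The first degeneration confines the eigenvectors to a small neighborhood of $y=0$.

\begin{proposition}
\label{prop:squeeze}
Both $\pi$ and $L(s_0)$ have compact resolvent. For every branch $\lambda(\delta)$ of $D_\pi(s_\delta)$,
the function $\mu(\delta):=\lambda(\delta)-\delta^{-2}U(0)$ converges to an eigenvalue of $L(s_0)$ as
$\delta\to0$. If two branches give the same limit, then this eigenvalue is multiple.
\end{proposition}

\begin{proof}
Let $0<\delta\le1$, and write $D_\delta:=D_\pi(s_\delta)-\delta^{-2}U(0)$, with quadratic form~$Q_\delta$.
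Constants~$C$ are independent of~$\delta$.

\smallskip
\emph{Step 1: Compactness.}
After the unitary rescaling $y=\delta x$, the operators $\delta\pi(X_j)$ and $\pi(W_j)$ and the potential
$\delta^{-2}\tilde U$ become
\begin{equation}
\label{eq:rescaled}
\partial_j+\delta\sigma(c_{X_j}(\delta x)),\qquad d(W_j)+\sigma(c_{W_j}(\delta x)),\qquad
\delta^{-2}\tilde U(\delta x).
\end{equation}
These expressions extend smoothly to $\delta=0$, where they give $L(s_0)$. Up to constant terms, the first
two families arise from the operators $\partial_j$, $\sigma(W_j)$ by a matrix which is invertible and
depends continuously on $(\delta,x)\in[0,1]\times\R^k$. The potential is at least $c|x|^2$.

Consider the rescaled unit vectors~$u$ which satisfy $Q_\delta(u)\le C$ for some $\delta\in[0,1]$. By the
above, $\||x|u\|$ is bounded, and for each ball~$B$ these vectors are bounded in
$H^1(B,\HH_\sigma)\cap L^2(B,\HH^1_\sigma)$. Projecting to finitely many eigenvectors of $D_\sigma(s_0)$
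and using Rellich's theorem, we see that they form a relatively compact set. For $\delta=1$ and
$\delta=0$ this proves the first assertion.

\smallskip
\emph{Step 2: A weighted estimate.}
We return to the variable~$y$. Let $u=u(\delta)$ be the unit eigenvector of the branch, write
$\la f\ra:=\la fu,u\ra$ for functions $f$ of~$y$, and put
\[
T:=\delta^2\sum\|\pi(X_j)u\|^2,\quad P:=\delta^{-2}\la\tilde U\ra,\quad V:=\sum\|\pi(W_j)u\|^2,\quad
m:=1+\mu .
\]
Then $\mu=T+P+V$, and the Hellmann--Feynman formula reads
\begin{equation}
\label{eq:hf}
\delta\mu'=2T-2P .
\end{equation}
For $E\in\g$ we have the localization identity
\[
\|\pi(E)y_iu\|^2=\Re\la\pi(E)u,\pi(E)y_i^2u\ra+\|(v_Ey_i)u\|^2 .
\]
Together with $D_\delta u=\mu u$, it gives
$\sum_iQ_\delta(y_iu)\le(\mu+C)\la|y|^2\ra+k\delta^2$. By~(A2), $\la|y|^2\ra\le C\delta^2m$. Since
$y_i\pi(W_j)u=\pi(W_j)y_iu-(v_{W_j}y_i)u$, we conclude that
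\begin{equation}
\label{eq:weight}
\sum_{i,j}\|y_i\pi(W_j)u\|^2+\delta^{-2}\la|y|^2\tilde U\ra\le C\delta^2m^2 .
\end{equation}

\smallskip
\emph{Step 3: The virial identity.}
Let $A:=\sum_iy_i\pi(X_i)$. It preserves smooth vectors and is skew-symmetric up to an additive constant.
Hence $\la[-\pi(E)^2,A]u,u\ra=2\Re\la[\pi(E),A]u,\pi(E)u\ra$ for $E\in\g$. We have
$[\tilde U,A]=-y\cdot\nabla\tilde U$ and
\[
[\pi(X_j),A]=\pi(X_j)+\sum_iy_i\pi([X_j,X_i]),
\]
where $[X_j,X_i]\in\g_0$ because translations commute. For $W\in\g_0$ write
$v_W=\sum_{l,i}a_{li}y_i\partial_l$. Then $W^{(i)}:=[W,X_i]+\sum_la_{li}X_l$ has vanishing vector field,
so it lies in~$\g_0$, and
\[
[\pi(W),A]=\sum_{l,i}a_{li}y_i\pi(X_l)+\sum_iy_i\pi([W,X_i])=\sum_iy_i\pi(W^{(i)}).
\]
Now $\la[D_\delta,A]u,u\ra=0$, since $u$ is an eigenvector. With~\eqref{eq:weight} and the
Cauchy--Schwarz inequality this yields
\begin{equation}
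\label{eq:virial}
2T=\delta^{-2}\la y\cdot\nabla\tilde U\ra+R,\qquad|R|\le C\delta m\,(T+V)^{1/2}.
\end{equation}

\smallskip
\emph{Step 4: The branch converges.}
Convexity gives $y\cdot\nabla\tilde U\ge\tilde U$. Moreover,
$y\cdot\nabla\tilde U\ge(2-C|y|)\tilde U$: for $|y|\le1$ this follows from Taylor's formula and~(A2), and
for $|y|\ge1$ from the previous inequality. By \eqref{eq:hf}, \eqref{eq:virial} and~\eqref{eq:weight},
\[
\delta\mu'\ge-C\delta^{-2}\la|y|\tilde U\ra-|R|\ge-C\delta m\,P^{1/2}-|R|\ge-C\delta m^{3/2}.
\]
Thus there is a constant $C_1$ with
\begin{equation}
\label{eq:riccati}
(m^{-1/2})'\le C_1 .
\end{equation}

On the other hand, \eqref{eq:hf} gives $(\delta^2\mu)'=\delta(4T+2V)$. So $\delta^2m$ is bounded, and
$\theta:=\delta^2(T+V)$ satisfies $\int_0^1\theta\,d\delta/\delta<\infty$. Hence $\theta\to0$ along some
sequence $\delta_n\to0$. By~\eqref{eq:virial} we have $P\le2T+|R|$, that is,
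\[
\delta^2P\le2\theta+C(\delta^2m)\,\theta^{1/2}.
\]
Therefore $\delta_n^2m(\delta_n)\to0$. In particular, $m^{-1/2}-C_1\delta$ is positive at
some~$\delta_n$. By~\eqref{eq:riccati}, this function is nondecreasing as $\delta$ decreases, and it is at
most~$1$. So it has a positive limit, and $\mu$ has a finite limit~$\mu_0$.

\smallskip
\emph{Step 5: The limit.}
By Step~1, the rescaled eigenvectors converge along a sequence $\delta\to0$ to a unit vector~$u_0$. For
$\psi\in C_c^\infty(\R^k)\otimes\HH^\infty_\sigma$, \eqref{eq:rescaled} shows that the rescaled operators
satisfy $D_\delta\psi\to L(s_0)\psi$. Hence $\la u_0,L(s_0)\psi\ra=\mu_0\la u_0,\psi\ra$. Since these
$\psi$ form a core, $u_0$ is an eigenvector. For two branches we pass to a common subsequence and obtain
two orthonormal eigenvectors.
\end{proof}

If $G_0$ is normal, then all $d(W)$ vanish and $L(s_0)=H+D_\sigma(s_0)$ decouples. In general it does not,
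and a second degeneration is needed.

\begin{proposition}
\label{prop:adiabatic}
If $H$ and $D_\sigma(s_0)$ have only simple eigenvalues, then so does $L(\eps s_0)$ for all but countably
many $\eps>0$.
\end{proposition}

\begin{proof}
Write $\sigma_j:=\sigma(W_j)$, $d_j:=d(W_j)$ and $R_j:=d_j+\sigma_j$, so that
$L(\eps s_0)=H-\eps\sum R_j^2$. Let $\mu(\eps)$ be a branch, with unit eigenvector $u=u(\eps)$. Since $d_j$
is a polynomial in the $y_i$ and~$\partial_i$, both $d_j$ and $\sigma_j$ can be applied repeatedly to~$u$.
Put
\[
v:=\mu'=\sum\|R_ju\|^2\ge0 .
\]
Then $\mu$ has a limit $\mu_0$ as $\eps\to0$. As $v$ is integrable near~$0$, we have $\liminf\eps v=0$.
In what follows $\eps$ is small, and constants may depend on the branch but not on~$\eps$.

Let $p$ be the projection onto $\ker(H-\mu_0)\otimes\HH_\sigma$, and write $u_0:=pu$, $u_1:=u-u_0$. The
operator $J:=\operatorname{sign}(H-\mu_0)$ on $L^2(\R^k)$ differs from the identity only on finitely many
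Hermite functions. So the commutators $[R_j,J]=[d_j,J]$ are bounded. Pairing the eigenvalue equation with
$Ju$ gives
\[
\la(H-\mu)u,Ju\ra=-\eps\sum\la R_ju,R_jJu\ra\le C\eps(1+v).
\]
The left hand side is at least a positive constant times $\|u_1\|^2$. Hence
\begin{equation}
\label{eq:band}
\|u_1\|^2\le C\eps(1+v).
\end{equation}
It follows that $p\ne0$. So $\mu_0$ is an eigenvalue of~$H$, with a real normalized eigenfunction~$h$, and
$u_0=h\otimes f$ for some $f\in\HH_\sigma^\infty$. Since $pd_j$ is bounded,
\begin{equation}
\label{eq:f}
\|\sigma_jf\|=\|p(R_j-d_j)u\|\le v^{1/2}+C .
\end{equation}

We claim that $F:=(\mu-\mu_0)/\eps\ge0$ stays bounded. Pairing the eigenvalue equation with~$u_0$ gives
$F\|u_0\|^2=\sum\la R_ju,R_ju_0\ra$. Therefore
\[
v=F\|u_0\|^2+\sum\la R_ju_0,R_ju_1\ra+\sum\|R_ju_1\|^2 .
\]
As $\sigma_j^2u_0$ is orthogonal to~$u_1$, we have
$\la R_ju_0,R_ju_1\ra=-\la2d_jh\otimes\sigma_jf+d_j^2h\otimes f,u_1\ra$. Using \eqref{eq:band}
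and~\eqref{eq:f}, we obtain
\[
v\ge F-C\eps(1+v)F-C\eps^{1/2}(1+v).
\]
Now $\eps F'=v-F$. Distinguishing the cases $v\le F$ and $v>F$, we find that
\[
F'\ge-C(1+F)^2-C\eps^{-1/2}(1+F).
\]
So $w:=1/(1+F)$ satisfies $w'\le C+C\eps^{-1/2}w$. By Gronwall's lemma, $w(\eps)\le C(w(\eps_1)+\eps)$ for
$\eps_1<\eps$. If $F$ were unbounded near~$0$, this would imply $w(\eps)\le C\eps$, that is,
$\eps+\mu-\mu_0\ge1/C$. This contradicts $\mu\to\mu_0$, and the claim follows.

Since $F$ is the mean value of~$v$ over $(0,\eps)$, there is a sequence $\eps_n\to0$ along which $v$ is
bounded and $F$ has a limit~$F_0$. By \eqref{eq:band}, \eqref{eq:f} and the compactness assumption
on~$\sigma$, a subsequence of $u(\eps_n)$ converges to a unit vector $h\otimes f_0$. For
$f'\in\HH^\infty_\sigma$ we have
\[
-\sum\la u,R_j^2(h\otimes f')\ra=F\la u,h\otimes f'\ra .
\]
Note that $\la d_jh,h\ra=0$, because $d_j$ is real and skew-symmetric. In the limit we thus see that $f_0$
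is an eigenvector of $D_\sigma(s_0)$ with eigenvalue $F_0-\sum\|d_jh\|^2$.

Two identical branches would have the same $h$, $v$ and~$F$. They would produce two orthonormal
eigenvectors of $D_\sigma(s_0)$ with the same eigenvalue, contrary to the assumption. The statement now
follows from Remark~\ref{rem:kato}(ii).
\end{proof}

\begin{corollary}
\label{cor:ind}
In the situation of~\ref{not:ind}, if $\sigma$ has property~{\rm(S)}, then so does~$\pi$.
\end{corollary}

\begin{proof}
Choose the $X_j$ such that $H$ has simple eigenvalues. By Proposition~\ref{prop:adiabatic} there is an
$s_0$ for which $L(s_0)$ has simple eigenvalues. By Proposition~\ref{prop:squeeze}, no two branches of
$D_\pi(s_\delta)$ coincide.
\end{proof}

\section{Solvmanifolds and nilmanifolds}
\label{sec:groups}

We can now formulate the main result.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a lattice in an exponential solvable Lie group~$G$. For a generic left invariant
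metric~$g$, the Laplace operator $\Delta_g$ on $\Gamma\bs G$ has irreducible real eigenspaces. In
particular, each nonzero eigenvalue belongs to a unique pair $\{\pi,\bar\pi\}\subset\Irr(\Gamma)$ and has
multiplicity~$2m_\Gamma(\pi)$.
\end{theorem}

The lattice is needed to ensure~(A2). The following notion retains enough of it, and passes to the
subquotients which occur in the induction.

\begin{definition}
Let $G$ be exponential, and let $\fn$ be a nilpotent ideal containing $[\g,\g]$. We call $\xi\in\g^*$
\emph{rational on~$\fn$} if $\fn$ has a basis with rational structure constants such that
\begin{itemize}
\item[(i)] the values of~$\xi$ on this basis are rational multiples of~$2\pi$, and
\item[(ii)] the group $\Sigma$ of all $x\in G$ for which $\Ad_x$ preserves the $\Z$-span~$\Lambda$ of the
basis is cocompact in~$G$.
\end{itemize}
A subspace of~$\fn$ is then called \emph{rational} if it is spanned by elements of~$\Lambda$. Rationality
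of~$\xi$ is preserved under the coadjoint action, with the basis moved accordingly, and under
$\xi\mapsto-\xi$. So we also say that $\pi_\xi$ is rational on~$\fn$.
\end{definition}

Recall that the \emph{socle} of a module is the sum of its minimal nonzero submodules.

\begin{lemma}
\label{lem:rational}\
\begin{itemize}
\item[(i)]
If $\Gamma$ is a lattice in~$G$, then each $\pi\in\Irr(\Gamma)$ is rational on the nilradical.
\item[(ii)]
Let $\xi$ be rational on~$\fn$, and let $\fm\subset\fn$ be a rational ideal of~$\g$. Then the $G$-orbit of
$\chi:=\xi|_\fm$ is closed, and $\Sigma\cap G_\chi$ is cocompact in the stabilizer~$G_\chi$.
\item[(iii)]
If, moreover, $\fm'\subset\fm$ is a rational ideal of~$\g$ with $[\fn,\fm]\subset\fm'$, then the socle of
the $G$-module $\fm/\fm'$ is rational.
\end{itemize}
\end{lemma}

\begin{proof}
(i)
Let $N$ be the nilradical. Then $\Gamma\cap N$ is a lattice in~$N$, and the $\Z$-span of
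$\log(\Gamma\cap N)$ is a lattice in~$\fn$ with rational structure constants \cite[Chs.~II and~III]{Ra}.
It is preserved by~$\Ad(\Gamma)$. The restriction of $L^2(\Gamma\bs G,\C)$ to~$N$ is a direct integral of
$G$-conjugates of $L^2((\Gamma\cap N)\bs N,\C)$. The constituents of the latter are attached to
functionals whose values on $\log(\Gamma\cap N)$ are rational multiples of~$2\pi$, by~\cite{Mo}. Now use
Remark~\ref{rem:orbit}(iv).

(ii)
Write $G=\Omega\Sigma$ with $\Omega$ compact. The orbit $\Sigma\cdot\chi$ lies in a lattice in~$\fm^*$, so
$G\cdot\chi=\Omega\Sigma\cdot\chi$ is closed. If $\omega\gamma\in G_\chi$ with $\omega\in\Omega$ and
$\gamma\in\Sigma$, then $\gamma\cdot\chi$ lies in the finite set
$\Sigma\cdot\chi\cap\Omega^{-1}\cdot\chi$. So $\gamma$ lies in one of finitely many cosets of
$\Sigma\cap G_\chi$.

(iii)
The group $G$ acts on $\fm/\fm'$ by commuting operators. Their unipotent parts define a unipotent
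representation~$\nu$ of~$G$, whose fixed space is the socle. A vector fixed by $\nu(\Sigma)$ has a bounded
$\nu(G)$-orbit. Since $t\mapsto\nu(\exp tX)$ is polynomial, it is fixed by~$\nu(G)$. So the socle is the
fixed space of $\nu(\Sigma)$. This group consists of rational matrices, because the Jordan decomposition is
defined over~$\Q$.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:crit}, Lemma~\ref{lem:real},
Lemma~\ref{lem:rational}(i) and the next theorem.

\begin{theorem}
\label{thm:rep}
Let $G$ be exponential, and let $\Pi$ be either an irreducible unitary representation~$\pi$, or a sum
$\pi\oplus\pi'$ of two such representations with $\pi'\not\cong\pi,\bar\pi$. Assume that $G$ is nilpotent,
or that there is a nilpotent ideal $\fn\supset[\g,\g]$ on which each summand is rational (possibly with
respect to different bases). Then $\Pi$ has property~{\rm(S)}.
\end{theorem}

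\begin{proof}
We use induction on $\dim G$. For each~$G$ we treat $\Pi=\pi$ first; in that case, all statements
about~$\pi'$ are to be ignored. So in dealing with $\pi\oplus\pi'$ we may use that both summands have
property~(S). Write $\pi=\pi_\xi$ and $\pi'=\pi_{\xi'}$.

If $G$ is abelian, then the eigenvalues are $s(\xi)$ and $s(\xi')$, and the statement is clear. Let $G$ be
nonabelian. If it is nilpotent, we put $\fn:=\g$, and all statements about rationality are to be ignored.

Let $\fz$ be the center of~$\fn$, and let $\fa\ne0$ be the socle of the $G$-module~$\fz$. It is rational by
Lemma~\ref{lem:rational}(iii). Write $\fa=\bigoplus\fm_l$ with minimal ideals~$\fm_l$, on which $G$ acts by
the characters $e^{(1+ic_l)\alpha_l}$. Let $b_l$ be the sum of the squares of an orthonormal basis of
$\fm_l\cong\R$ or~$\C$, and put $\chi:=\xi|_\fa$, $\chi':=\xi'|_\fa$.

\smallskip
\emph{Case 1: Exactly one of $\chi,\chi'$ vanishes on some~$\fm_l$.}
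Say $\chi$ does. By Remark~\ref{rem:orbit}(iii), $D_\pi(b_l)=0$, while $D_{\pi'}(b_l)$ is multiplication by
a positive function. By Lemma~\ref{lem:generic}, choose $s$ such that $D_\pi(s)$ and $D_{\pi'}(s)$ both
have simple eigenvalues. Along the path $s+tb_l$, $t\ge0$, the branches for~$\pi$ are constant and those
for~$\pi'$ are strictly increasing. So no two branches for~$\Pi$ coincide, and $\Pi$ has property~(S).

\smallskip
From now on, the set $I:=\{l\mid\chi|_{\fm_l}\ne0\}$ is the same for $\chi$ and~$\chi'$. Both functionals
then have the stabilizer $G_0=\bigcap_{l\in I}\ker\alpha_l$.

\smallskip
\emph{Case 2: $G_0\ne G$.}
Then $G$ is not nilpotent. As $G/G_0\cong\R^k$, condition~(A1) holds and all $d(W)$ vanish. For
$b:=\sum b_l$, the function~$U$ has the form $\sum_{l\in I}a_le^{\ell_l(y)}$, with $a_l>0$ and with linear
forms~$\ell_l$ which span $(\R^k)^*$. So its Hessian is positive definite everywhere. The orbit
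$G\cdot\chi$ is closed by Lemma~\ref{lem:rational}(ii), and $b$ is positive definite on~$\fa^*$. Hence $U$
has a minimum. Replacing $\xi$ by a conjugate, we may assume that the minimum is at $y=0$. By strict
convexity $U$ is unbounded on every ray, so $\max_l\ell_l(y)\ge c|y|$ for some $c>0$. This proves~(A2). We
do the same for~$\xi'$ and obtain a function~$U'$.

By Remark~\ref{rem:orbit}(iii), $\pi$ and $\pi'$ are induced from irreducible representations
$\sigma,\sigma'$ of~$G_0$, and necessarily $\sigma'\not\cong\sigma,\bar\sigma$. We have $\fn\subset\g_0$,
and $\sigma,\sigma'$ are rational on~$\fn$ by Lemma~\ref{lem:rational}(ii). By induction there is an $s_0$
for which $D_{\sigma\oplus\sigma'}(s_0)$ has simple eigenvalues.

Choose the $X_j$ such that the Hessians of $U$ and~$U'$ at~$0$ are both diagonal, and rescale them such
that the oscillators $H$ and~$H'$ both have simple eigenvalues. For all but countably many $\eps>0$, the
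operator
\[
\bigl(H+\eps D_\sigma(s_0)\bigr)\oplus\bigl(H'+\eps D_{\sigma'}(s_0)\bigr)
\]
then has simple eigenvalues. Apply Proposition~\ref{prop:squeeze} to $\pi$ and to~$\pi'$, with $\eps s_0$
in place of~$s_0$. The branches of $D_\Pi(s_\delta)$ have the form $\delta^{-2}U(0)+\mu_0+o(1)$ or
$\delta^{-2}U'(0)+\mu_0+o(1)$, where the constants~$\mu_0$ are pairwise distinct. So no two of them
coincide.

\smallskip
\emph{Case 3: $G_0=G$.}
Now $\fa$ acts by the scalars $i\chi$ and~$i\chi'$. If $\chi'\ne\pm\chi$, choose $Y\in\fa$ with
$\chi(Y)^2\ne\chi'(Y)^2$, and argue as in Case~1 with the path $s+tY^2$. Otherwise we may assume
$\chi'=\chi$, after replacing $\pi'$ by its conjugate if necessary. Then $\ker\chi$ is a rational ideal. If
it is nonzero, we pass to the quotient, in which both representations are rational on $\fn/\ker\chi$, and
are done by induction.

There remains the situation that $\fa=\R Z$ and $\xi(Z)=\xi'(Z)\ne0$. Since $G$ fixes~$\chi$, the element
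$Z$ is central in~$\g$. We will find an abelian ideal $\fb$, with $\R Z\subsetneq\fb\subset\fn$, such that
the elements $X\in\g$ with $[X,\fb]\subset\R Z$ generate a transitive group of translations of the affine
hyperplane
\[
\mathcal P:=\{\eta\in\fb^*\mid\eta(Z)=\xi(Z)\}.
\]
After conjugating~$\xi'$, we then have $\xi|_\fb=\xi'|_\fb=:\beta$. Let $G_\beta\ne G$ be the stabilizer,
and put $\fk:=\ker\beta$. Conditions (A1) and~(A2) hold for $\fb$ and~$\beta$ if $b$ is the sum of the
squares of a basis of~$\fk$, because $U$ is then a positive definite quadratic form. By
Remark~\ref{rem:orbit}(iii) we have $\Pi=\Ind_{G_\beta}^G(\sigma\oplus\sigma')$, with
$\sigma'\not\cong\sigma,\bar\sigma$. By Corollary~\ref{cor:ind}, it suffices to find~$\fb$ in such a way
that the induction hypothesis applies to $\sigma\oplus\sigma'$.

\smallskip
\emph{Case 3a: $\fz\ne\R Z$.}
The group $G$ acts on~$\fz$ by commuting operators, and the socle is trivial as a module. So the action is
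unipotent. Let $\fb:=\{Y\in\fz\mid[\g,Y]\subset\R Z\}$. Then $\fb/\R Z$ is the socle of $\fz/\R Z$, so it
is nonzero and rational. The group $G$ acts on~$\mathcal P$ by translations. The action is transitive
because the only $G$-fixed vectors in~$\fb$ are the multiples of~$Z$. We have $\fn\subset\g_\beta$, and
$\sigma,\sigma'$ are rational on~$\fn$ by Lemma~\ref{lem:rational}(ii). So the induction hypothesis
applies.

\smallskip
\emph{Case 3b: $\fz=\R Z$.}
Here $\fn\ne\R Z$, since otherwise $\g$ would be nilpotent, hence equal to~$\fn$ and abelian. So
$\fw:=\{Y\in\fn\mid[\fn,Y]\subset\R Z\}$ is larger than~$\R Z$. Let $\fc$ be the centralizer of~$\fw$
in~$\fn$, and let $\fr:=\fc\cap\fw$. These are rational ideals of~$\g$, and the bracket induces a
symplectic form on $\fw/\fr$. Let $\fb$ be maximal among the abelian ideals of~$\g$ contained in~$\fw$.
Then $\fr\subset\fb$.

We claim that $\fb$ is its own centralizer in~$\fw$. If not, choose an ideal $\fb'\supsetneq\fb$ inside
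this centralizer with $\fb'/\fb$ minimal. By maximality $\fb'$ is not abelian. So $\dim\fb'/\fb=2$, and the
bracket defines a nonzero $G$-invariant area form on $\fb'/\fb$. The character $e^{(1+ic)\alpha}$ by which
$G$ acts on $\fb'/\fb$ then has $\alpha=0$, which contradicts minimality. This proves the claim. It follows
that $\fb\ne\R Z$, and that
\begin{equation}
\label{eq:lagr}
\dim\fw-\dim\fb=\dim\fb-\dim\fr .
\end{equation}
Since $\fz=\R Z$, the group $\exp\fn$ acts transitively, by translations, on~$\mathcal P$ and on the
corresponding hyperplane in~$\fw^*$.

The subspace $\fk$ is an ideal of~$\g_\beta$, and $\sigma,\sigma'$ factor through $G_\beta/\exp\fk$. If $G$
is nilpotent, we are done. Otherwise we show that $\sigma$ is rational on the nilpotent ideal
$(\fn\cap\g_\beta)/\fk$, which contains the derived algebra of $\g_\beta/\fk$. The same argument applies
to~$\sigma'$.

Let $G_1\subset G_\beta$ be the stabilizer of~$\xi|_\fw$. Then $\g_1\cap\fn=\fc$, and
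$\fk_1:=\g_1\cap\fk=\fr\cap\ker\beta$ is rational. By transitivity, both $\g_1\subset\g_\beta$ and
$\fc\subset\fn\cap\g_\beta$ have codimension $\dim\fw-\dim\fb$. By~\eqref{eq:lagr}, this number equals
$\dim\fk-\dim\fk_1$. Hence
\[
\g_\beta/\fk\cong\g_1/\fk_1\quad\text{and}\quad(\fn\cap\g_\beta)/\fk\cong\fc/\fk_1 .
\]
The image of $\Lambda\cap\fc$ in $\fc/\fk_1$ is a lattice with rational structure constants, on which $\xi$
takes rational multiples of~$2\pi$ as values. It is preserved by $\Sigma\cap G_1$, which is cocompact
in~$G_1$ by Lemma~\ref{lem:rational}(ii) applied to~$\fw$. Since $G_1$ maps onto $G_\beta/\exp\fk$, the
representation~$\sigma$ is rational, and the induction is complete.
\end{proof}

Two lattices $\Gamma,\Gamma'$ in~$G$ are \emph{representation equivalent} if $m_\Gamma=m_{\Gamma'}$, where
the multiplicity of a representation which does not occur is zero.

\begin{corollary}
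\label{cor:converse}
Let $\Gamma$ and $\Gamma'$ be lattices in an exponential solvable Lie group~$G$. If they are representation
equivalent, then $(\Gamma\bs G,g)$ and $(\Gamma'\bs G,g)$ are isospectral for every left invariant
metric~$g$. If they are not, then these manifolds are not isospectral for generic~$g$.
\end{corollary}

\begin{proof}
The first statement, which is contained in~\cite{DG}, follows from~\eqref{eq:decomp}. By
Theorem~\ref{thm:rep} and Lemmas \ref{lem:rational}(i) and~\ref{lem:generic}, conditions (a) and~(b) of
Lemma~\ref{lem:real} hold generically for the set $\Irr(\Gamma)\cup\Irr(\Gamma')$. For such a metric and a
nontrivial~$\pi$ in this set, each eigenvalue of $D_\pi(s)$ has the multiplicities $2m_\Gamma(\pi)$ and
$2m_{\Gamma'}(\pi)$ on the two manifolds.
\end{proof}

Finally, let $G$ be nilpotent. The numbers $m_\Gamma(\pi)$ are then given by the formula of Howe and
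Richardson~\cite{Ho,Ri}, so Theorem~\ref{thm:main} determines the generic eigenvalue multiplicities
explicitly. The lattice makes $G$ into the group of real points of a unipotent group over~$\Q$. For
$r\in G(\Q)$, the double coset $\Gamma r\Gamma$ is a finite disjoint union of cosets~$\Gamma r_i$, and the
\emph{Hecke operator} $(T_rf)(x):=\sum_if(r_ix)$ belongs to~$\cA$.

\begin{corollary}
\label{cor:hecke}
For a generic left invariant metric on a compact nilmanifold $\Gamma\bs G$, the Hecke operators act
irreducibly on each real eigenspace of~$\Delta_g$.
\end{corollary}

\begin{proof}
By the proof of Lemma~\ref{lem:real}, it suffices to show that the $\MM_\pi$ are pairwise nonisomorphic
simple modules over the Hecke algebra. Let $\A=\R\times\A_f$ be the ring of ad\`eles of~$\Q$. By
Moore~\cite{Mo}, $L^2(G(\Q)\bs G(\A))$ is the sum, each with multiplicity one, of irreducible
representations $\pi^{\mathcal O}_\infty\otimes\pi^{\mathcal O}_f$ indexed by the coadjoint orbits
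$\mathcal O$ of $G(\Q)$ in $\g(\Q)^*$. Their local components are attached to the orbits
through~$\mathcal O$ over the completions of~$\Q$. Rational points which are conjugate over a completion
are conjugate over~$\Q$, because torsors under unipotent groups are trivial. So each of
$\pi^{\mathcal O}_\infty$ and $\pi^{\mathcal O}_f$ determines~$\mathcal O$.

The closure~$K$ of~$\Gamma$ in $G(\A_f)$ is a compact open subgroup, and strong approximation gives
$\Gamma\bs G=G(\Q)\bs G(\A)/K$. Under this identification the~$T_r$ span the Hecke algebra of
$(G(\A_f),K)$, and the multiplicity space of $\pi^{\mathcal O}_\infty$ is the space of $K$-fixed vectors
in~$\pi^{\mathcal O}_f$. For inequivalent irreducible representations these spaces, when nonzero, are
nonisomorphic simple modules.
\end{proof}

\begin{remark}
For a solvable group which is not exponential, the orbit in Case~2 of the proof of Theorem~\ref{thm:rep}
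can be a torus, and then $U$ is no longer convex. A semisimple group has no nonzero abelian ideals at all.
Our method does not decide the question for these two classes of noncompact groups.
\end{remark}

\end{document}
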